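\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

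\begin{document}

\title[One splitting variety in every degree]{One splitting variety in every degree, up to Morava $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $k$ be a field of characteristic zero, let $A$ be a finite Galois module of $p$-power order, and let $\alpha\in H^n(k,A)$, with $n\geq 2$. For every $h\geq 1$, we construct one smooth projective variety $X$ which splits $\alpha$, and which is isotropic for the Morava $K$-theory $K(h)$ over every field that splits $\alpha$. If $A=\mu_{p^r}^{\otimes(n-1)}$ and $h\geq n$, then $\alpha$ vanishes over an extension $l/k$ if and only if $X_l$ is $K(h)$-isotropic. There is no restriction on $p$, on $n$, or on the number of symbols in $\alpha$. The proof rests on a numerical criterion for embedding problems, which also gives bounds for index and symbol length in all degrees, after a $K(h)$-isotropic extension.
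\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field of characteristic zero, and let $p$ be a prime. A Brauer class vanishes over an extension $l/k$ exactly when its Severi--Brauer variety has an $l$-point. Rost's norm varieties do the same for symbols of higher degree, with closed points of degree prime to $p$ in place of rational points \cite{SJ}. For an arbitrary class $\alpha\in H^n(k,A)$, Krashen \cite{Kra} found a single variety when $n=2$. For every $n$, Demarche and Florence \cite{DF} found a countable family of varieties, one of which has an $l$-point exactly when $\alpha_l=0$.

Can one variety detect the vanishing of $\alpha$ when $n\geq 3$? The difficulty is that the trivializations of $\alpha_l$ form a torsor under $H^{n-1}(l,A)$, whose elements can be arbitrarily complicated. We show that one variety is enough, in every degree, if closed points are replaced by their analogue in Morava $K$-theory.

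Fix $h\geq 1$. A formal group law of height $h$ attaches to every smooth projective variety $W$ a characteristic number $\tau_h(W)\in\Z_p$. In dimension zero, it is the degree. A projective variety $X$ is \emph{$h$-isotropic} if there is a morphism $W\to X$ with $\tau_h(W)$ prime to $p$. When $\dim X<p^h-1$, this means that $X$ has a closed point of degree prime to $p$.

\begin{theorem}[Theorem \ref{thm main} and Corollary \ref{cor detect}]\label{thm A}
Let $A$ be a finite Galois module of $p$-power order, let $\alpha\in H^n(k,A)$ with $n\geq 2$, and let $h\geq 1$. There is a smooth, projective, geometrically integral $k$-variety $X$ with the following properties, for all extensions $l/k$.
\begin{itemize}
\item If $X(l)\neq\emptyset$, then $\alpha_l=0$. If $\alpha_l=0$, then $X_l$ is $h$-isotropic.
\item Suppose that $h\geq n$, and that $A$ has order $p$ or is $\mu_{p^r}^{\otimes(n-1)}$. Then $\alpha_l=0$ if and only if $X_l$ is $h$-isotropic, if and only if $H^n(l,A)\to H^n(l(X),A)$ is injective.
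\end{itemize}
\end{theorem}

Call a field \emph{$h$-closed} if every $h$-isotropic variety over it has a rational point. Over such fields, $X$ is a generic splitting variety in the usual sense, for every $A$. Any field of characteristic zero embeds in an $h$-closed field, injectively on mod $p$ cohomology in degrees at most $h$ (Proposition \ref{prop closure}). Over $h$-closed fields we also solve the period--index and symbol length problems.

\begin{theorem}[Corollary \ref{cor index}]\label{thm B}
Let $L$ be an $h$-closed field, and let $n\geq 2$. For $A$ of $p$-power order, every class in $H^n(L,A)$ is split by an extension of degree dividing $|A|^{\binom{h-1}{n-1}}$. Every class in $H^n(L,\Z/p)$ is a sum of at most $s$ symbols, where $s$ depends only on $p$, $h$ and $n$.
\end{theorem}

Both results come from a theorem on embedding problems, in which the field and the outer action play no role.

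\begin{theorem}[Theorem \ref{thm lift}]\label{thm C}
Consider a finite embedding problem over $k$ whose kernel $N$ is a $p$-group. If the number of conjugacy classes of commuting $(h-1)$-tuples in $N$ is prime to $p$, then the lifting variety of the problem is $h$-isotropic.
\end{theorem}

These results stop short of the strongest form of the question. Over an arbitrary field $l$ with $\alpha_l=0$, we do not prove that $X_l$ has a rational point, or a closed point of degree prime to $p$.

Isotropy for Morava $K$-theory is Vishik's notion \cite{Vi2}. Sechin and Semenov \cite{SS} detect the vanishing of the invariants of a quadratic form on the Morava motives of its quadric. Injectivity statements close to those of Section \ref{sec iso} occur in work of Lavrenov and Sechin \cite{LS}. For $p=2$, Saltman \cite{Sal} and Krashen \cite{Kra} bound indices and symbol lengths over fields of finite $u$-invariant, by means of quadratic forms. Our method works at all primes, and borrows three ideas from homotopy theory. They are the characters of Hopkins, Kuhn and Ravenel \cite{HKR}, integration over spaces with finite homotopy groups as in Hopkins and Lurie \cite{HL}, and the use of wreath products to lower a $p$-adic valuation, due to Carmeli, Schlank and Yanovski \cite{CSY}. We prove the forms of these ideas that we need.

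\section{Notation and definitions.}

All fields have characteristic zero, and all varieties are quasi-projective. We write $\Gamma_l$ for the absolute Galois group of $l$. The prime $p$ and the integer $h\geq1$ are fixed.

\subsection{Cobordism.}

Let $F$ be the Lubin--Tate formal group law over $\Z_p$ with
\[
[p](x)=px+x^{p^h},
\]
and let $\tau_h:\mathbf L\to\Z_p$ be the corresponding homomorphism on the Lazard ring. Since $F(x,y)\equiv x+y$ modulo terms of degree $\geq p^h$, the map $\tau_h$ vanishes in dimensions strictly between $0$ and $p^h-1$. Let $\omega=\eta(x)\,dx$ be the invariant differential of $F$, with $\eta(0)=1$.

Let $\Omega$ be the algebraic cobordism of Levine and Morel \cite{LM}, and put
\[
\K(S)=\Omega_*(S)\otimes_{\mathbf L}\Z_p .
\]
This module is spanned by the classes $[Y\to S]$ of projective morphisms with $Y$ smooth. We have $\K(\Spec k)=\Z_p$, and we write $\tau_h(W)$ for the class of a smooth projective variety $W$. It is a combination of Chern numbers, so it is invariant under extension of scalars.

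We use freely the push-forwards, pull-backs, products and Chern classes of \cite{LM}, homotopy invariance, the projective bundle theorem, and the exact sequence
$\K(Z)\to\K(S)\to\K(S\smallsetminus Z)\to 0$ for $Z\subset S$ closed. We need two more results.

\smallskip\noindent
\emph{The degree formula} \cite[\S 4.4]{LM}. The $\mathbf L$-module $\Omega_*(S)$ is generated by the classes $[\tilde Z\to S]$, where $\tilde Z$ is a resolution of an integral closed subvariety $Z\subset S$. If $S$ is smooth and integral, then $[Y\to S]-[Y_{k(S)}]\cdot 1$ is a combination of such classes with $Z\neq S$. This difference is nilpotent, because $\Omega^j(S)=0$ for $j>\dim S$.

\smallskip\noindent
\emph{Quillen's formula} (\cite{Qui}; see \cite[\S 5]{Vi1} for $\Omega$). Let $S$ be smooth, and let $\pi$ be the projection to $S$ of the bundle of lines in a vector bundle with Chern roots $\lambda_j$. Put $\xi=c_1(\OO(1))$. For $f\in\K(S)[x]$, we have
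\begin{equation}\label{eq quillen}
\pi_*f(\xi)=\Res_{x=0}\frac{f(x)\,\omega}{\prod_j F(x,\lambda_j)} .
\end{equation}
The $\lambda_j$ are nilpotent, and the residue is taken in the ring of Laurent series in $x$.

\subsection{Isotropic varieties.}

\begin{definition}
For a projective variety $T$, let $I(T)$ be the image of $\K(T)\to\Z_p$. This is the ideal generated by the $\tau_h(W)$, for all smooth projective $W$ mapping to $T$. We say that $T$ is \emph{$h$-isotropic} if $I(T)=\Z_p$.
\end{definition}

We have $I(T)\subset I(T_l)$ for every $l/k$, and $[l:k]\,I(T_l)\subset I(T)$ if $l/k$ is finite.

\subsection{Lifting varieties.}

Let $H\to G$ be a surjection of finite groups.

\begin{lemma}\label{lem spec}
Let $Y$ be a smooth integral variety with a $G$-torsor. If the torsor lifts to $H$ over $k(Y)$, then it lifts to $H$ over every residue field $\kappa$ of $Y$.
\end{lemma}

\begin{proof}
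Over the completed local ring $\kappa[[t_1,\dots,t_r]]$, the torsor is constant. It lifts over the field $E=\kappa((t_1))\cdots((t_r))$, which contains $k(Y)$. Now $\Gamma_E\to\Gamma_\kappa$ has a section.
\end{proof}

Let $P$ be a $G$-torsor over $k$. By \cite[Proposition 2.1 and Lemma 2.2]{DF}, there is a smooth geometrically integral variety which has an $l$-point exactly when $P_l$ lifts to $H$. We call a smooth projective compactification $X$ of it a \emph{lifting variety} of $(H\to G,P)$. By Lemma \ref{lem spec}, it remains true that $X(l)\neq\emptyset$ if and only if $P_l$ lifts to $H$.

\subsection{Spaces.}

Spaces are taken up to weak equivalence. Fibers and fiber products are meant in the homotopy sense. A space is \emph{$\pi$-finite} if it has finitely many components and finitely many nonzero homotopy groups, all of them finite. It is \emph{$p$-finite} if moreover the $\pi_i$ are $p$-groups for $i\geq 1$. It is \emph{good} if it is $\pi$-finite and connected, and the $\pi_i$ are $p$-groups for $i\geq 2$.

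The cardinality of a $\pi$-finite space $\cZ$ is
\[
|\cZ|=\sum_{z\in\pi_0\cZ}w(z),\qquad\text{where } w(z)=\prod_{i\geq 1}|\pi_i(\cZ,z)|^{(-1)^i}.
\]
For a map $\cW\to\cZ$ with fibers $\cW_z$, the long exact homotopy sequence gives
\begin{equation}\label{eq fubini}
|\cW|=\sum_{z\in\pi_0\cZ}w(z)\,|\cW_z| .
\end{equation}
Write $\mathbf T^j=(S^1)^j$. If $\cZ$ is $p$-finite, so is $\Map(\mathbf T^j,\cZ)$. We put
\[
\mathcal L\cZ=\Map(\mathbf T^h,\cZ),\qquad \chi_h(\cZ)=|\mathcal L\cZ| .
\]

\section{Function fields of isotropic varieties.}\label{sec iso}

This section shows that, in a range determined by $h$, an $h$-isotropic variety behaves like a variety with a point.

\begin{lemma}\label{lem trans}
Let $W$ be smooth, projective and integral, and let $T$ be projective. If $T_{k(W)}$ is $h$-isotropic, then $I(W)\subset I(T)$.
\end{lemma}

\begin{proof}
By resolution of singularities, there is a morphism $Y\to W\times T$, with $Y$ smooth and projective, such that $\tau_h(Y_{k(W)})$ is a unit. By the degree formula, $[Y\to W]$ is a unit of $\K(W)$. The projection formula shows that $\K(Y)\to\K(W)$ is onto. Hence $I(W)=I(Y)\subset I(T)$.
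\end{proof}

\begin{lemma}\label{lem small}
Let $W$ be smooth, projective, integral and $h$-isotropic. Let $T$ be projective of dimension less than $p^h-1$. If $T_{k(W)}$ has a closed point of degree prime to $p$, then so does $T$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem trans}, $T$ is $h$-isotropic. By the degree formula, $\tau_h(\tilde Z)$ is a unit for some integral $Z\subset T$. Since $\dim Z<p^h-1$, we must have $\dim Z=0$.
\end{proof}

We recall the properties of norm varieties. Suppose that $\mu_p\subset k$, and let $s\in H^n(k,\Z/p)$ be a nonzero symbol, with $n\geq 2$. There is a smooth, projective, geometrically integral variety $R$ of dimension $p^{n-1}-1$, such that $s_l=0$ if and only if $R_l$ has a closed point of degree prime to $p$ (\cite{SJ}, \cite[\S 4]{KM}). The kernel of $H^n(k,\Z/p)\to H^n(k(R),\Z/p)$ is generated by $s$ \cite[Theorem 2.1]{MS}.

\begin{proposition}\label{prop inj}
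Let $W$ be smooth, projective, integral and $h$-isotropic, and let $1\leq n\leq h$. If $A$ has order $p$ or is $\mu_{p^r}^{\otimes(n-1)}$, then $H^n(k,A)\to H^n(k(W),A)$ is injective.
\end{proposition}

\begin{proof}
Let $k'$ be the field of constants of $W$. The ideal $I(W)$ is $[k':k]$ times the corresponding ideal over $k'$. So $[k':k]$ is prime to $p$, and $W$ is $h$-isotropic over $k'$. We may thus assume that $W$ is geometrically integral. The case $n=1$ is then clear, so let $n\geq 2$.

Suppose that $A$ has order $p$. After an extension of degree prime to $p$, we have $\mu_p\subset k$ and $A=\Z/p$. Let $\beta$ lie in the kernel. By the norm residue theorem \cite{Voe}, $\beta$ is a sum of nonzero symbols $s_1,\dots,s_j$. We show that $\beta=0$ by induction on $j$, over all fields at once. Let $R$ be a norm variety of $s_j$. Induction gives $\beta_{k(R)}=0$, so $\beta$ is a multiple of $s_j$. If $\beta\neq0$, then $s_j$ vanishes over $k(W)$. Lemma \ref{lem small}, applied to $R$, then gives $s_j=0$, a contradiction.

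The norm residue theorem also gives, over every field $l$, an exact sequence
\[
0\to H^n(l,\mu_p^{\otimes(n-1)})\to H^n(l,\mu_{p^r}^{\otimes(n-1)})\to H^n(l,\mu_{p^{r-1}}^{\otimes(n-1)}).
\]
The remaining case follows by induction on $r$.
\end{proof}

\begin{proposition}\label{prop closure}
There is an $h$-closed extension $L/k$ such that $H^n(k,A)\to H^n(L,A)$ is injective for all $n$ and $A$ as in Proposition \ref{prop inj}.
\end{proposition}

\begin{proof}
This is Merkurjev's tower construction. An $h$-isotropic variety stays $h$-isotropic under field extension. It acquires a rational point over the function field of some smooth, projective, integral, $h$-isotropic variety. Adjoin such function fields transfinitely, until all $h$-isotropic $k$-varieties have a point. Repeat this countably many times, and take the union. Injectivity holds at each step by Proposition \ref{prop inj}.
\end{proof}

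\section{Isotropy of lifting varieties.}

This section is the geometric part of the paper. For a finite $p$-group $N$, we have
\[
\chi_h(BN)=\frac{|\Hom(\Z^h,N)|}{|N|}.
\]
By Burnside's lemma, this is the number of conjugacy classes of commuting $(h-1)$-tuples in $N$.

\begin{theorem}\label{thm lift}
Let $H\to G$ be a surjection of finite groups, whose kernel $N$ is a $p$-group. Let $P$ be a $G$-torsor over $k$, and let $X$ be a lifting variety of $(H\to G,P)$. Then $\chi_h(BN)\in I(X)$.
\end{theorem}

Over some extension $k'/k$ of degree prime to $p$ containing $\mu_p$, the torsor $P$ reduces to a Sylow $p$-subgroup of $G$. Let $X'$ be a lifting variety for this reduction and the preimage of the subgroup in $H$. Lemma \ref{lem trans} gives $I(X')\subset I(X_{k'})=I(X)$. \emph{So we assume, until the theorem is proved, that $H$ is a $p$-group and that $\mu_p\subset k$.}

We shall move a cobordism class down a central series from $H$ to $G$, and follow it by means of its characters.

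\subsection{Liftable classes.}

Let $Q$ be a quotient of $H$, and let $S$ be a smooth variety with a $Q$-torsor. Let $J(S)\subset\K(S)$ be the span of the classes $[Y\to S]$ such that the torsor lifts to $H$ over all residue fields of $Y$. By Lemma \ref{lem spec}, it is enough to check this at the generic points. For such a $Y$, the image of $\K(Y)$ lies in $J(S)$. Hence $J(S)$ is an ideal. If $S'\to S$ is projective, and $S'$ is smooth and carries the induced torsor, then push-forward maps $J(S')$ to $J(S)$.

\subsection{Characters.}

Put $d=|H|$. Let $\mathfrak o$ be the ring of integers of a finite extension of $\Q_p$, whose maximal ideal $\m$ contains the group $F[d]\cong(\Z/d)^h$ of $d$-torsion points. Put $\mathfrak o_m=\mathfrak o/\m^m$.

Over $\bar k$, let $\Lambda=\mu_d^h$ act by scalars on the factors of $E_m=(\A^m\smallsetminus 0)^h$. The variety $(\A^m\smallsetminus0)/\mu_d$ is the complement of the zero section in $\OO(-d)$ over $\PP^{m-1}$. Therefore
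\[
\K(E_m/\Lambda)=\Z_p[x_1,\dots,x_h]/\bigl(x_i^m,\ [d](x_i)\bigr),
\]
where $x_i$ is the first Chern class of the $i$-th coordinate character of $\Lambda$. Sending the $x_i$ to a fixed basis of $F[d]$ defines ring homomorphisms
\[
\epsilon:\K(E_m/\Lambda)\to\mathfrak o_m .
\]
For a character $\theta$ of $\Lambda$, we have $\epsilon(c_1(\theta))=\lambda_\theta \bmod \m^m$, where $\theta\mapsto\lambda_\theta$ is an isomorphism from the character group onto $F[d]$.

Following Totaro \cite{Tot}, call an \emph{$m$-approximation} for $Q$ a $Q$-stable open subset $U$ of a representation of $Q$ over $k$, on which $Q$ acts freely, and whose complement has codimension greater than $hm$. These exist for all $m$. For a homomorphism $\phi:\Lambda\to Q$, put
\[
B_\phi=(U_{\bar k}\times E_m)/\Lambda .
\]
This is an open subset of a vector bundle over $E_m/\Lambda$, and its complement has codimension greater than $\dim E_m$. By the degree formula, the classes supported on that complement are generated by elements of the groups $\Omega^j(E_m/\Lambda)$ with $j>\dim E_m$, which are zero. Hence $\K(B_\phi)=\K(E_m/\Lambda)$. Pulling back along $B_\phi\to U/Q$ and applying $\epsilon$, we get a ring homomorphism
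\[
\phi^*:\K(U/Q)\to\mathfrak o_m .
\]

\begin{lemma}\label{lem nofix}
Let $Z$ be a smooth projective $\bar k$-variety on which $\Lambda$ acts without fixed points. Then $\epsilon$ kills the image of $\K((Z\times E_m)/\Lambda)\to\K(E_m/\Lambda)$.
\end{lemma}

\begin{proof}
Let $Z'\subset Z$ be a nonempty, reduced, $\Lambda$-stable closed subvariety. On some stable affine open subset of $Z'$, there is a nonzero function which is semi-invariant for a nontrivial character $\theta$. The line bundle attached to $\theta$ is trivial where this function is invertible. So $c_1(\theta)$ sends classes supported over $Z'$ to classes supported over a smaller stable subvariety. By noetherian induction, some product $\prod c_1(\theta_j)$, with all $\theta_j\neq1$, kills $\K((Z\times E_{m'})/\Lambda)$ for every $m'$. Note that $e=\prod\lambda_{\theta_j}$ is a nonzero element of $\mathfrak o$.

For $m'>m$, an open subset of $E_{m'}$ is an equivariant vector bundle over $E_m$. Hence a class on $(Z\times E_m)/\Lambda$ lifts to $(Z\times E_{m'})/\Lambda$. Its image in $\mathfrak o_m$ therefore lifts to an element of $\mathfrak o_{m'}$ killed by $e$. For $m'$ large, such an element maps to zero in $\mathfrak o_m$.
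\end{proof}

\subsection{Central extensions of order $p$.}

\begin{proposition}\label{prop step}
Let $Q$ be a quotient of $H$, let $C\subset Q$ be central of order $p$, and put $Q'=Q/C$. Let $U'$ be an $m$-approximation for $Q'$. There is an $m$-approximation $U$ for $Q$ with the following property. For every $a\in J(U/Q)$, there is $a'\in J(U'/Q')$ such that, for all $\phi':\Lambda\to Q'$,
\begin{equation}\label{eq step}
p\cdot\phi'^*(a')=\sum_{\phi}\phi^*(a).
\end{equation}
The sum is over the homomorphisms $\phi:\Lambda\to Q$ lifting $\phi'$.
\end{proposition}

\begin{proof}
Identify $C$ with $\mu_p$. Let $V_0$ be the representation of $Q$ induced from the tautological character of $C$. Put
\[
V=V_0^{\oplus p^{m+h}},\qquad \nu=p^m\dim V_0,\qquad U=U'\times(V\smallsetminus0).
\]
The group $C$ acts on $V$ by scalars, and $\dim V=p^h\nu>hm$. So $U$ is an $m$-approximation for $Q$. Consider the Severi--Brauer scheme
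\[
\pi:S=(U'\times\PP(V))/Q'\longrightarrow U'/Q'.
\]
The line bundle $\OO(-p)$ descends to a line bundle $M$ on $S$. The complement of its zero section is $U/Q$.

We first extend $a$ to $S$. Let $q:\overline M\to S$ be the projective completion of $M$, with zero section $\sigma$. Write $a=\sum n_j[Y_j\to U/Q]$, as in the definition of $J$. By resolution of singularities, each $Y_j$ is the restriction to $U/Q$ of a smooth variety $\overline Y_j$, projective over $\overline M$, in which it is dense. The $Q'$-torsor lifts to $H$ at the generic points of $\overline Y_j$. So $c=\sum n_j[\overline Y_j\to\overline M]$ lies in $J(\overline M)$, and
\[
b=\sigma^*c=q_*(c\cdot\sigma_*1)
\]
lies in $J(S)$. By homotopy invariance, $b$ pulls back to $a$ on $U/Q$. We put
\[
a'=\pi_*\bigl(b\cdot c_1(M^{-1})^{\nu-1}\bigr)\in J(U'/Q').
\]

Suppose that $\phi'$ has no lift. Then $\Lambda$ fixes no point of $\PP(V)$. Indeed, a fixed line would give a character, faithful on $C$, of the preimage of $\phi'(\Lambda)$ in $Q$. That preimage would be abelian of exponent dividing $d$, and $\phi'$ would lift. The base change of $S$ to $B_{\phi'}$ is open in a vector bundle over $(\PP(V)\times E_m)/\Lambda$, so all its classes come from the latter variety. Lemma \ref{lem nofix} gives $\phi'^*(a')=0$, which proves \eqref{eq step} in this case.

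Suppose now that $\phi'$ has a lift $\phi_0$. The base change of $S$ to $B_{\phi'}$ is the projective bundle attached to the action of $\Lambda$ on $V$ through $\phi_0$. On it, $c_1(M^{-1})=[p](\xi)$, and $b$ is a polynomial in $\xi$. Let $f\in\mathfrak o_m[x]$ be the image of this polynomial under $\epsilon$.

The lifts of $\phi'$ are the $\phi=\theta\phi_0$, for $\theta\in\Hom(\Lambda,\mu_p)$. On $B_\phi$, the tautological vector of $V\smallsetminus0$ identifies $\OO(1)$ with the line bundle of $\theta$. Hence $\phi^*(a)=f(\lambda_\theta)$. As $\theta$ varies, $\lambda_\theta$ runs through the roots of $[p](x)$. Thus
\begin{equation}\label{eq roots}
\sum_\phi\phi^*(a)=\sum_{\lambda\in F[p]}f(\lambda).
\end{equation}

We compute $\phi'^*(a')$ by \eqref{eq quillen}. The denominator is the $p^{m+h}$-th power of a series congruent to $x^{\dim V_0}$ modulo $\m$. Two elements of $\mathfrak o_m[[x]]$ which agree modulo $\m$ have the same $p^m$-th power. As $[p](x)\equiv x^{p^h}$ modulo $\m$, the denominator is $x^{\dim V}=[p](x)^\nu$. Therefore
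\[
\phi'^*(a')=\Res_{x=0}\frac{f(x)\,\omega}{[p](x)} .
\]
Now $p\,\omega=[p]^*\omega=\eta([p](x))\,d[p](x)$, and $\eta([p](x))\equiv1$ modulo $[p](x)$. Since $[p](x)=\prod_{\lambda\in F[p]}(x-\lambda)$, we obtain
\[
p\cdot\phi'^*(a')=\Res_{x=0}\,f(x)\,\frac{d[p](x)}{[p](x)}
=\sum_{\lambda\in F[p]}\Res_{x=0}\frac{f(x)\,dx}{x-\lambda}
=\sum_{\lambda\in F[p]}f(\lambda).
\]
The last equality holds because each $\lambda$ is nilpotent in $\mathfrak o_m$. Together with \eqref{eq roots}, this proves \eqref{eq step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm lift}]
Fix $m$, and let $U$ be an $m$-approximation for $G$. Factor $H\to G$ into central extensions with kernel of order $p$. Proposition \ref{prop step} provides an approximation for each group in this tower. Start at the top, where $J$ is the unit ideal, with the class $1$. Going down, we find $a\in J(U/G)$ such that $|N|\cdot\phi^*(a)$ is the number of lifts of $\phi$ to $H$, for every $\phi:\Lambda\to G$.

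Write $a=\sum n_j[Y_j\to U/G]$, as in the definition of $J$. By Hilbert's Theorem 90, the $k$-points of $U/G$ with fiber $P$ are dense. Choose such a point $s$, in the open set over which all the $Y_j$ are smooth. Then
\[
s^*a=\sum n_j\,\tau_h(Y_{j,s}).
\]
The torsor $P$ lifts to $H$ over the function field of each component of $Y_{j,s}$. By Lemma \ref{lem trans}, $s^*a\in I(X)$.

For $\phi$ trivial, we have $B_\phi=U_{\bar k}\times(E_m/\Lambda)$. Restricting to a point of $U_{\bar k}$ above $s$ shows that $\phi^*(a)$ is the image of $s^*a$. Hence
\[
|N|\cdot s^*a\equiv|\Hom(\Lambda,N)|=|N|\cdot\chi_h(BN)\pmod{\m^m}.
\]
Since $m$ is arbitrary and ideals of $\Z_p$ are closed, $\chi_h(BN)$ lies in $I(X)$.
\end{proof}

\begin{example}
A nonabelian group of order $p^3$ has $p^2+p-1$ conjugacy classes. So every embedding problem with such a kernel has a $2$-isotropic lifting variety $X$. By Proposition \ref{prop inj}, no nonzero $p$-primary Brauer class of $k$ dies over $k(X)$.
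\end{example}

\section{Approximation of spaces by finite groups.}

This section is independent of the preceding two. Its purpose is to produce groups to which Theorem \ref{thm lift} applies.

\begin{definition}
A map of good spaces is \emph{unimodular} if its fiber $\cF$ is connected and $p$-finite, and $\chi_h(\cF)$ is prime to $p$.
\end{definition}

The next lemma shows in particular that $\chi_h(\cF)$ is a positive integer.

\begin{lemma}\label{lem cong}
Let $\cW\to\cZ$ be a map of $p$-finite spaces, with $\cZ$ connected, and with fiber $\cF$.
\begin{enumerate}
\item The number $\chi_h(\cF)$ is the number of components of $\Map(\mathbf T^{h-1},\cF)$.
\item For every $z\in\mathcal L\cZ$, the number $|(\mathcal L\cW)_z|$ is an integer, congruent to $\chi_h(\cF)$ modulo $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a coordinate of $\mathbf T^h$, and view $z$ as a loop in $\Map(\mathbf T^{h-1},\cZ)$. Let $\cF'$ be the fiber of $\Map(\mathbf T^{h-1},\cW)$ over the base point of this loop. Consider the evaluation map $(\mathcal L\cW)_z\to\cF'$. Its fiber over $y$ is empty if the monodromy along $z$ moves the component of $y$. Otherwise it is the loop space of $\cF'$ at $y$, which has cardinality $1/w(y)$. By \eqref{eq fubini}, $|(\mathcal L\cW)_z|$ is the number of components of $\cF'$ fixed by $z$. Taking $\cZ$ to be a point, we get (1).

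The loop $z$ has $p$-power order. So the number of fixed components does not change modulo $p$ when we make $z$ constant in the chosen coordinate. After doing so for each coordinate, $z$ is constant and $(\mathcal L\cW)_z=\mathcal L\cF$. This proves (2).
\end{proof}

Given a map $\cW\to\cZ$ with fiber $\cF$, let $\Wr(\cW)\to\cZ$ be the homotopy quotient of the $p$-th fiber power of $\cW$ over $\cZ$ by the cyclic group $C_p$. Its fiber $\cF\wr C_p$ is the homotopy quotient of $\cF^p$ by $C_p$. The following computation is the numerical form of an argument in \cite{CSY}.

\begin{lemma}\label{lem wreath}
Let $\cF$ be nonempty and $p$-finite. If $t=\chi_h(\cF)$ has $p$-adic valuation $e\geq1$, then $\chi_h(\cF\wr C_p)$ has valuation $e-1$.
\end{lemma}

\begin{proof}
The space $\mathcal L BC_p$ has $p^h$ components, each of cardinality $1/p$. They correspond to the $C_p$-coverings $T'\to\mathbf T^h$, and the fiber of $\mathcal L(\cF\wr C_p)$ over such a covering is $\Map(T',\cF)$. The trivial covering consists of $p$ tori, and every other covering is one torus. By \eqref{eq fubini},
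\[
\chi_h(\cF\wr C_p)=\frac{t^p+(p^h-1)\,t}{p}. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem start}
For every good space $\cZ$, there are a finite group $H$ and a map $BH\to\cZ$ whose fiber is connected and $p$-finite.
\end{lemma}

\begin{proof}
We need $H\to\pi_1\cZ$ to be onto, with kernel a $p$-group. Start with $H=\pi_1\cZ$, and lift $BH$ through the Postnikov tower of $\cZ$. The obstructions lie in the groups $H^{i+1}(H,\pi_i\cZ)$, for $i\geq2$. By dimension shifting, such a class comes from a class in $H^2(H,A')$ through connecting maps, with $A'$ finite of $p$-power order. The extension of $H$ by $A'$ defined by the latter class kills the obstruction. Replace $H$ by this extension, and continue.
\end{proof}

\begin{proposition}\label{prop approx}
Let $\cZ\to\cY$ be unimodular. There are a finite group $H$ and a map $BH\to\cZ$ such that the composite $BH\to\cY$ is unimodular.
\end{proposition}

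\begin{proof}
We use induction on the least $r\geq1$ such that $\pi_i\cZ=0$ for $i>r$. If $r=1$, then $\cZ$ is already of the form $BH$. Let $r\geq2$.

Consider the maps $\cW\to\cZ$ with connected $p$-finite fiber, such that $\pi_i\cW=0$ for $i\geq r$. There is one, by Lemma \ref{lem start}. They are stable under fiber product over $\cZ$, because of the exact sequence
\[
\pi_{i+1}\cZ\to\pi_i(\cW\times_{\cZ}\cW')\to\pi_i\cW\times\pi_i\cW'.
\]
They are also stable under $\Wr$, since a homotopy quotient by $C_p$ does not change $\pi_i$ for $i\geq2$. By Lemma \ref{lem wreath}, one of these maps is unimodular. Call it $\cW\to\cZ$.

Let $\cW_j$ be its $j$-th fiber power. Let $\cF$ and $\cF_j$ be the fibers of $\cZ$ and $\cW_j$ over a point of $\cY$. They are connected and $p$-finite, and $\cF_j$ is the $j$-th fiber power of $\cF_1$ over $\cF$. By \eqref{eq fubini},
\[
\chi_h(\cF_j)=\sum_{z\in\pi_0\mathcal L\cF}w(z)\,u(z)^j,\qquad\text{where } u(z)=|(\mathcal L\cF_1)_z| .
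\]
The map $\cF_1\to\cF$ has the same fiber as $\cW\to\cZ$. By Lemma \ref{lem cong}, the $u(z)$ are integers prime to $p$. Take $j=(p-1)p^i$. As $i$ grows, $\chi_h(\cF_j)$ tends $p$-adically to $\sum w(z)=\chi_h(\cF)$, which is a unit. So $\cW_j\to\cY$ is unimodular for $i$ large, and the induction hypothesis applies to it.
\end{proof}

\section{Splitting varieties in arbitrary degree.}

We first combine the last two sections.

\begin{proposition}\label{prop combine}
Let $\cY$ be a good space. There are a finite group $H$ and a unimodular map $BH\to\cY$ with the following property. Let $l$ be a field, let $\rho:\Gamma_l\to G_1$ be a continuous homomorphism to a finite group, and let $BG_1\to\cY$ be a map. Then there are a surjection of finite groups $H_1\to G_1$ and a homomorphism $H_1\to H$, such that:
\begin{itemize}
\item the two resulting maps $BH_1\to\cY$ are homotopic;
\item the lifting variety of $(H_1\to G_1,\rho)$ is $h$-isotropic.
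\end{itemize}
\end{proposition}

\begin{proof}
Proposition \ref{prop approx}, applied to the identity of $\cY$, gives $BH\to\cY$. The projection $BH\times_{\cY}BG_1\to BG_1$ is then unimodular. Applying Proposition \ref{prop approx} to it, we get a map
\[
BH_1\to BH\times_{\cY}BG_1
\]
such that $BH_1\to BG_1$ is unimodular. This says that $H_1\to G_1$ is onto, and that its kernel $N$ is a $p$-group with $\chi_h(BN)$ prime to $p$. We conclude by Theorem \ref{thm lift}.
\end{proof}

The point is that $H$ is chosen before $l$ and $G_1$.

Let $A$ be a finite $\Gamma_k$-module of $p$-power order, and let $\alpha\in H^n(k,A)$, with $n\geq2$. Choose a finite quotient $G$ of $\Gamma_k$ such that $\alpha$ is inflated from a class $\alpha_G\in H^n(G,A)$. Let $P$ be the corresponding $G$-torsor. Let
\[
\cY_\alpha\to BG
\]
be the fibration with fiber $K(A,n-1)$ classified by the $G$-module $A$ and the class $\alpha_G$. A map to $BG$ lifts to $\cY_\alpha$ if and only if it kills $\alpha_G$. The space $\cY_\alpha$ is good.

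\begin{theorem}\label{thm main}
There is a smooth, projective, geometrically integral $k$-variety $X$ such that, for every extension $l/k$:
\begin{enumerate}
\item if $X(l)\neq\emptyset$, then $\alpha_l=0$;
\item if $\alpha_l=0$, then $X_l$ is $h$-isotropic.
\end{enumerate}
In particular, if $l$ is $h$-closed, then $\alpha_l=0$ if and only if $X(l)\neq\emptyset$.
\end{theorem}

\begin{proof}
Take $BH\to\cY_\alpha$ as in Proposition \ref{prop combine}. The induced homomorphism $H\to G$ is onto, and it kills $\alpha_G$. Let $X$ be a lifting variety of $(H\to G,P)$. If $X(l)\neq\emptyset$, then $\Gamma_l\to G$ factors through $H$. This proves (1).

Suppose that $\alpha_l=0$. Then $\Gamma_l\to G$ factors through a finite group $G_1$ which kills $\alpha_G$. Lift $BG_1\to BG$ to $\cY_\alpha$. Proposition \ref{prop combine} gives $H_1\to G_1$, with an $h$-isotropic lifting variety $W$ over $l$. The composites $H_1\to G_1\to G$ and $H_1\to H\to G$ are conjugate. So $P$ lifts to $H$ over $l(W)$, and $X$ has an $l(W)$-point. Lemma \ref{lem trans} shows that $X_l$ is $h$-isotropic.
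\end{proof}

\begin{corollary}\label{cor detect}
Suppose that $h\geq n$, and that $A$ has order $p$ or is $\mu_{p^r}^{\otimes(n-1)}$. For every extension $l/k$, the following are equivalent:
\begin{enumerate}
\item $\alpha_l=0$;
\item $X_l$ is $h$-isotropic;
\item $H^n(l,A)\to H^n(l(X),A)$ is injective.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm main} gives (1)$\Rightarrow$(2), and Proposition \ref{prop inj} gives (2)$\Rightarrow$(3). Finally (3)$\Rightarrow$(1), because $\alpha$ vanishes over $l(X)$.
\end{proof}

For any $A$, the field $k(X)$ is generic among the splitting fields of $\alpha$, in a range which grows with $h$.

\begin{corollary}
Let $A$ and $X$ be as in Theorem \ref{thm main}.
\begin{enumerate}
\item A projective $k$-variety of dimension less than $p^h-1$ has a closed point of degree prime to $p$ over $k(X)$ if and only if it has one over every splitting field of $\alpha$.
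\item For $1\leq i\leq h$, a class in $H^i(k,\mu_{p^r}^{\otimes(i-1)})$ vanishes over $k(X)$ if and only if it vanishes over every splitting field of $\alpha$.
\end{enumerate}
\end{corollary}

\begin{proof}
The field $k(X)$ splits $\alpha$. Conversely, if $l$ splits $\alpha$, apply Lemma \ref{lem small} and Proposition \ref{prop inj} to $W=X_l$.
\end{proof}

\begin{remark}
If $A$ has arbitrary finite order, take the product of the varieties attached to its primary components. The kernel of $H\to G$ above is a $p$-group, so the Sylow subgroups of $G$ at other primes lift to $H$. Hence the factor attached to $p$ has closed points of degree prime to any other given prime. The product therefore satisfies Theorem \ref{thm main} at all primes at once.
\end{remark}

\section{Index and symbol length.}

We keep the notation of the previous section.

\begin{theorem}\label{thm index}
There is a smooth, projective, geometrically integral, $h$-isotropic $k$-variety $W$ with the following property. If $W(l)\neq\emptyset$, then $\alpha_l$ is split by an extension of $l$ of degree dividing $|A|^{\binom{h-1}{n-1}}$.
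\end{theorem}

\begin{proof}
By Lemma \ref{lem cong}, the fiber of $\cY_\alpha\to BG$ satisfies
\[
\chi_h(K(A,n-1))=|H^{n-1}(\mathbf T^{h-1},A)|=|A|^{\binom{h-1}{n-1}}.
\]
Write this number as $p^e$. By Lemma \ref{lem wreath}, the $e$-th iterate $\Wr^e(\cY_\alpha)\to BG$ is unimodular. Choose $BH\to\Wr^e(\cY_\alpha)$ by Proposition \ref{prop approx}, and let $W$ be a lifting variety of $(H\to G,P)$. It is $h$-isotropic, by Theorem \ref{thm lift}.

A map $BH'\to\Wr(\cZ)$ over $BG$ gives a homomorphism $H'\to C_p$, and a map over $BG$ from the classifying space of its kernel to $\cZ$. We thus get a chain $H=H^{(0)}\supset\dots\supset H^{(e)}$, each group being normal of index dividing $p$ in the previous one, such that $H^{(e)}$ kills $\alpha_G$. If $W(l)\neq\emptyset$, lift $\Gamma_l\to G$ to $H$. The preimage of $H^{(e)}$ has index dividing $p^e$ in $\Gamma_l$, and it kills $\alpha$.
\end{proof}

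\begin{remark}
The hypothesis $h\geq n$ in Corollary \ref{cor detect} is optimal. If $h<n$, Theorem \ref{thm index} gives an $h$-isotropic variety whose function field splits $\alpha$. By Lemma \ref{lem trans}, $X$ is then $h$-isotropic over $k$, even if $\alpha\neq0$.
\end{remark}

\begin{corollary}\label{cor index}
Let $n\geq2$. There are a finite group $H$, a class $\iota\in H^n(H,\Z/p)$ and an integer $s$, depending only on $p$, $h$ and $n$, such that the following holds for every $h$-closed field $L$.
\begin{enumerate}
\item For $A$ of $p$-power order, every class in $H^n(L,A)$ is split by an extension of degree dividing $|A|^{\binom{h-1}{n-1}}$.
\item Every class in $H^n(L,\Z/p)$ is the pull-back of $\iota$ along a homomorphism $\Gamma_L\to H$.
\item Every class in $H^n(L,\Z/p)$ is a sum of at most $s$ symbols.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{thm index}.

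For (2), apply Proposition \ref{prop combine} to $\cY=K(\Z/p,n)$, and let $\iota$ be the class of $BH\to\cY$. A class in $H^n(L,\Z/p)$ is given by a finite quotient $G_1$ of $\Gamma_L$ and a map $BG_1\to\cY$. The lifting variety of $H_1\to G_1$ is $h$-isotropic, so it has an $L$-point. The resulting composite $\Gamma_L\to H_1\to H$ pulls $\iota$ back to the given class.

For (3), note that $\mu_p\subset L$, since $\Spec L(\mu_p)$ is $h$-isotropic. Krashen proves, from the norm residue theorem, that the symbol length of a class of degree $n$ inflated from a Galois group of bounded order is bounded independently of the field \cite[\S 3]{Kra}. By (2), this applies with the bound $|H|$.
\end{proof}

\end{document}
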